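\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sI}{\mathsf I}
\newcommand{\rF}{\mathrm F}
\newcommand{\rM}{\mathrm M}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A Short Proof of Global Existence and Return to Rest for a Rigid Body of Arbitrary Shape in a Viscous Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body of arbitrary shape is driven through an unbounded Navier--Stokes liquid by a given force and torque, both square integrable in time. Galdi proved that, for small data, there is a global strong solution and that it tends to rest. We give a short proof that does not presuppose a local existence theorem for the coupled system. Cutting off the rotational drift gives a semilinear equation, which is solved by contraction. One differential inequality, independent of the cut-off, then yields global existence, regularity and decay.
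\end{abstract}

\section{Introduction}

When a rigid body $\cB$ moves freely in a viscous liquid, the region occupied by the liquid is one of the unknowns. This region becomes fixed in a frame attached to $\cB$, but the momentum equation then contains the drift $(\omega\times x)\cdot\nabla u$, where $\omega$ is the angular velocity of the body and $u$ the velocity of the liquid. If the liquid is unbounded, so is the coefficient of the drift, which therefore cannot be treated as a perturbation of the viscous term. For a ball the drift can be avoided. For a general shape it is the main obstacle.

We recall the relevant three-dimensional results. Weak solutions go back to Serre \cite{Se}. Local strong solutions were constructed by Galdi \& Silvestre \cite{GS}, by Galerkin approximation on a sequence of invading domains. Cumsille \& Takahashi \cite{CT} obtained global strong solutions for small data through a change of variables, without determining their behavior for large times. In the absence of external force and torque, decay was proved by semigroup methods by Ervedoza, Maity \& Tucsnak \cite{EMT} for a ball, and by Maity \& Tucsnak \cite{MT} for other shapes. The decay of the kinetic energy is studied in \cite{GM}.

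The theorem considered here is due to Galdi \cite{Ga}: small initial data in $W^{1,2}$, together with small force and torque in $L^2(0,\infty)$, produce a global strong solution that tends to rest. His proof continues the local solution of \cite{GS}. Since the drift is not known to be square integrable, the energy identities for that solution have to be justified. This takes a weighted bound on $\partial_tu$, $L^q$ theory for the pressure at large distances, and a computation of boundary terms. A nonlinear Gronwall lemma concludes the argument.

Our aim is to reach the same conclusion with none of these steps, and without using \cite{GS}. We leave the domain unchanged and cut off the field $\omega\times x$ at a distance of order $k$. The resulting equation is semilinear, with a self-adjoint principal part $A$, and may be tested with $u+Au$ without further justification. This gives
\begin{equation}\label{intro}
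\frac{d}{dt}\big(\|u\|^2+\|\nabla u\|_2^2\big)+\|\nabla u\|_2^2+\|Au\|^2\le c\,\big(|\rF|^2+|\rM|^2\big)
\end{equation}
for small data, with $c$ independent of $k$. The theorem follows by letting $k\to\infty$. Apart from standard embedding and compactness theorems, we use only the $L^2$ regularity of the steady Stokes problem with zero boundary data and the solvability of $u'+Au=h$ in a Hilbert space.

The ingredients have precedents. Radial truncation of the rigid velocity was used to construct weak solutions by Planas \& Sueur \cite{PS}, following \cite{ORT}. The use of a self-adjoint body--liquid operator and a contraction follows Takahashi \& Tucsnak \cite{TT}, who treated a disk. The closest work is that of Galdi \& Pr\v sa \cite[Section 4]{GP}. They split the rotational term into a Lie bracket that vanishes near the body and a remainder with bounded coefficients, within a Galerkin and invading-domain scheme for a linearized problem on a finite time interval. Lemma \ref{lem:N}(c) below is their splitting, adapted to the truncated drift. What we add is the observation that truncation and splitting together make both of those approximations unnecessary, and reduce the nonlinear problem on $(0,\infty)$ to \eqref{intro}.

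Section 2 contains the equations and the theorem. In Section 3 we prove two lemmas that do not involve time, and in Section 4 we solve the truncated problem and remove the cut-off. A closing remark, not needed for the theorem, derives the decay rate $t^{-1/2}$ conjectured in \cite{Ga}.

\section{Mathematical Formulation and Main Result}

Let $\cB\subset\R^3$ be compact and connected, with center of mass at the origin, mass $m>0$ and symmetric positive definite inertia tensor $\sI$. The liquid has density $\varrho$ and viscosity $\mu$, and fills the exterior domain $\cD=\R^3\setminus\cB$. We write $\Sigma=\partial\cD$ and denote by $n$ the unit normal pointing out of $\cD$. Let $\xi$ and $\omega$ be the translational and angular velocities of $\cB$, and set $V=\xi+\omega\times x$. In the frame of the body the equations of motion are
\begin{equation}\label{sys}
\begin{gathered}
\varrho\,\partial_tu=\Div T(u,p)+\varrho\,\big[(V-u)\cdot\nabla u-\omega\times u\big],\qquad \Div u=0\qquad\text{in }\cD\times(0,\infty),\\
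u=V\ \text{ on }\Sigma\times(0,\infty),\qquad \lim_{|x|\to\infty}u(x,t)=0,\\
m\dot\xi+m\,\omega\times\xi+\int_\Sigma T(u,p)\,n=Q^\top\rF,\\
\sI\dot\omega+\omega\times\sI\omega+\int_\Sigma x\times T(u,p)\,n=Q^\top\rM,\\
u(\cdot,0)=u_0,\qquad \xi(0)=\xi_0,\qquad\omega(0)=\omega_0 .
\end{gathered}
\end{equation}
Here $T(u,p)=2\mu D(u)-p\,\mathrm{Id}$, and $D(u)$ is the symmetric part of $\nabla u$. The force $\rF(t)$ and the torque $\rM(t)$ are prescribed in an inertial frame. The rotation $Q(t)$ relating the two frames solves
\begin{equation}\label{Q}
\dot Q=-Q\,\Omega(\omega),\qquad Q(0)=\mathrm{Id},\qquad\text{where }\ \Omega(\omega)a:=a\times\omega .
\end{equation}
We set $B_R=\{|x|<R\}$, $\cD_R=\cD\cap B_R$ and $R_*=2\max_{\cB}|x|$. The norms of $L^q$ and $W^{l,q}$ are denoted by $\|\cdot\|_q$ and $\|\cdot\|_{l,q}$, with the domain as a further subscript when needed.

\begin{theorem}[Galdi \cite{Ga}]\label{thm}
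Let $\cD$ be of class $C^2$. There is $\delta>0$ with the following property. Suppose that $u_0\in W^{1,2}(\cD)$ is solenoidal, that $u_0=\xi_0+\omega_0\times x$ on $\Sigma$, and that
\begin{equation}\label{small}
\|u_0\|_{1,2}+|\xi_0|+|\omega_0|+\|\rF\|_{L^2(0,\infty)}+\|\rM\|_{L^2(0,\infty)}\le\delta .
\end{equation}
Then there is $(u,p,\xi,\omega,Q)$ satisfying \eqref{sys}--\eqref{Q} almost everywhere and such that, for all $R\ge R_*$,
\begin{equation}\label{class}
\begin{gathered}
u\in L^\infty(0,\infty;W^{1,2}(\cD)),\quad \nabla u\in L^2(0,\infty;W^{1,2}(\cD)),\quad \nabla p\in L^2(0,\infty;L^2(\cD)),\\
\xi,\ \omega,\ \dot Q\in W^{1,2}(0,\infty),\qquad \partial_tu,\ p\in L^2(0,\infty;L^2(\cD_R)).
\end{gathered}
\end{equation}
For all $\tau>0$ and $R\ge R_*$ we have $\xi,\omega,Q\in C([0,\tau])$ and $u\in C([0,\tau];W^{1,2}(\cD_R))$, and the initial values are attained. Moreover,
\begin{equation}\label{decay}
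\lim_{t\to\infty}\big(\|u(t)\|_6+\|\nabla u(t)\|_2+|\xi(t)|+|\omega(t)|\big)=0 .
\end{equation}
\end{theorem}

In \cite{Ga} the regularity of $Q$ is written as $Q\in W^{2,2}(0,\infty)$. An orthogonal matrix is never square integrable on a half-line, so this has to be read as in \eqref{class}. In particular, $Q\in W^{2,2}(0,\tau)$ for every $\tau>0$.

\section{Preliminary Results}

We choose the units of mass and time so that $\varrho=\mu=1$. We fix a radial function $\psi\in C_0^\infty(\R^3)$ equal to $1$ on $B_{R_*}$, and set $\psi_k(x)=\psi(x/k)$ for $k=1,2,\dots$ Constants $c,c_1,\dots$ depend only on $\cB$, $m$, $\sI$ and $\psi$, and never on $k$.

Let $\cL$ be the space of fields $u\in L^2(\R^3)$ that coincide on $\cB$ with a rigid motion $\xi_u+\omega_u\times x$. We identify $u$ with the triple $(u|_\cD,\xi_u,\omega_u)$ and use the scalar product
\[
\langle u,v\rangle=\int_\cD u\cdot v+m\,\xi_u\cdot\xi_v+\omega_u\cdot\sI\omega_v .
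\]
Its norm $\|\cdot\|$ is equivalent to that of $L^2(\R^3)$. From now on, norms and integrals of velocity fields are taken over $\R^3$ unless otherwise indicated. Put
\[
\cV=\{u\in\cL\cap W^{1,2}(\R^3):\ \Div u=0\},\qquad \|u\|_\cV^2=\|u\|^2+\|\nabla u\|_2^2 .
\]
The datum $u_0$, extended to $\cB$ by $\xi_0+\omega_0\times x$, belongs to $\cV$. Sobolev's inequality and the equivalence of norms on rigid motions give
\begin{equation}\label{sob}
|\xi_u|+|\omega_u|+\|u\|_6\le c\,\|\nabla u\|_2,\qquad u\in\cV .
\end{equation}

Let $\cH$ be the closure of $\cV$ in $\cL$, and $P:\cL\to\cH$ the orthogonal projection. Let $A$ be the nonnegative self-adjoint operator in $\cH$ associated with the Dirichlet form on $\cV$, so that
\begin{equation}\label{A}
\langle Au,\phi\rangle=\int\nabla u:\nabla\phi=2\int_\cD D(u):D(\phi),\qquad u\in\dom A,\ \ \phi\in\cV .
\end{equation}
The second equality holds because both fields are solenoidal and $D(u)=0$ in $\cB$. For $u\in\dom A$ we set
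\[
[u]^2=\|\nabla u\|_2^2+\|Au\|^2 .
\]

We use two classical facts.
\begin{itemize}
\item[(S)] Let $h\in L^2(\cD)$, and let $v\in W^{1,2}_0(\cD)$ be solenoidal with $\int_\cD\nabla v:\nabla\phi=\int_\cD h\cdot\phi$ for all solenoidal $\phi\in C_0^\infty(\cD)$. Then $v\in W^{2,2}(\cD)$, there is a unique $q\in L^6(\cD)$ with $-\Delta v+\nabla q=h$, and
\[
\|D^2v\|_{2,\cD}+\|\nabla q\|_{2,\cD}+\|q\|_{6,\cD}\le c\,(\|h\|_{2,\cD}+\|\nabla v\|_{2,\cD}).
\]
See \cite[Theorem III.2.1.1]{So} and \cite[Lemma V.4.3, Theorem II.6.1]{GaB}.\footnote{The estimate of \cite[Lemma V.4.3]{GaB} contains the local terms $\|v\|_{2,\cD_R}+\|q\|_{2,\cD_R}$. After subtracting from $q$ its mean over $\cD_R$, these are bounded by $c(\|h\|_{2,\cD}+\|\nabla v\|_{2,\cD})$, by the inequalities of Poincar\'e and Ne\v cas.}

\item[(L)] For $0<\tau\le1$ let $X_\tau=C([0,\tau];\cV)\cap L^2(0,\tau;\dom A)$, with $\|u\|_X^2=\sup_{[0,\tau]}\|u\|_\cV^2+\int_0^\tau[u]^2$. If $u_0\in\cV$ and $h\in L^2(0,\tau;\cH)$, the problem $u'+Au=h$, $u(0)=u_0$ has a unique solution in $X_\tau\cap W^{1,2}(0,\tau;\cH)$, and
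\[
\|u\|_X\le c\,(\|u_0\|_\cV+\|h\|_{L^2(0,\tau;\cH)})
\]
with $c$ independent of $\tau$. The functions $\|u\|^2$ and $\|\nabla u\|_2^2$ are absolutely continuous, with derivatives $2\langle u',u\rangle$ and $2\langle u',Au\rangle$. This holds for any nonnegative self-adjoint $A$ with $\cV=\dom A^{1/2}$, by the spectral theorem.
\end{itemize}

The first lemma supplies second derivatives and pressures. Define
\[
S(u,q)=\Big(-\Div T(u,q),\ \ m^{-1}\!\int_\Sigma T(u,q)\,n,\ \ \sI^{-1}\!\int_\Sigma x\times T(u,q)\,n\Big).
\]

\begin{lemma}\label{lem:S}
Let $u\in\dom A$ and $h\in\cL$ satisfy $Ph=Au$. Then $u\in W^{2,2}(\cD)$, there is a unique $q\in L^6(\cD)$ with $S(u,q)=h$, and
\[
\|D^2u\|_{2,\cD}+\|\nabla q\|_{2,\cD}+\|q\|_{6,\cD}\le c\,(\|h\|+\|\nabla u\|_2).
\]
\end{lemma}

\begin{proof}
The field $\Lambda(\xi,\omega)=\frac12\curl[\psi\,(\xi\times x-|x|^2\omega)]$ is smooth, solenoidal and compactly supported, and equals $\xi+\omega\times x$ in $B_{R_*}$. Apply (S) to $v=u-\Lambda(\xi_u,\omega_u)$ and use \eqref{sob}. This gives $q$, the estimate, and the first component of $S(u,q)=h$. By \eqref{A} and Green's formula, $\langle h,\phi\rangle=\langle S(u,q),\phi\rangle$ for $\phi=\Lambda(\xi,\omega)$. Since $\xi$ and $\omega$ are arbitrary, the other two components agree as well.
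\end{proof}

Taking $h=Au$ gives $\|\nabla u\|_{1,2,\cD}\le c\,[u]$. Interpolating between $L^2(\cD)$ and $L^6(\cD)$, we get
\begin{equation}\label{L3}
\|\nabla u\|_{3,\cD}\le c\,\|\nabla u\|_2^{1/2}\,[u]^{1/2},\qquad u\in\dom A .
\end{equation}

We now truncate the nonlinear terms. For $u,v\in\dom A$ define $N_k(u,v)\in\cL$ by
\[
N_k(u,v)=\Big((\xi_u+\psi_k\,\omega_u\times x-u)\cdot\nabla v-\omega_u\times v,\ \ -\omega_u\times\xi_v,\ \ -\sI^{-1}(\omega_u\times\sI\omega_v)\Big),
\]
and write $N_k(u)=N_k(u,u)$. Because $\psi_k$ is radial, the field $\psi_k\,\omega_u\times x$ is solenoidal.

\begin{lemma}\label{lem:N}
Let $u,v\in\dom A$.
\begin{itemize}
\item[\rm(a)] $\|N_k(u,v)\|\le c\,\|\nabla u\|_2\big(k\,\|\nabla v\|_2+\|\nabla v\|_2^{1/2}[v]^{1/2}\big)+c\,|\omega_u|\,\|v\|$.
\item[\rm(b)] $\langle N_k(u),u\rangle=0$.
\item[\rm(c)] $N_k(u)=z+G$, where $z\in\cV$ and
\[
|\langle z,Au\rangle|\le c\,|\omega_u|\,\|\nabla u\|_2^2,\qquad \|G\|\le c\,\big(\|\nabla u\|_2\,[u]+|\omega_u|\,\|u\|\big).
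\]
\end{itemize}
In particular, by \eqref{sob},
\begin{equation}\label{key}
\|N_k(u)\|\le c\,k\,\|u\|_\cV[u],\qquad \|(1-P)N_k(u)\|\le c\,\|u\|_\cV[u],\qquad |\langle N_k(u),Au\rangle|\le c\,\|u\|_\cV[u]^2 .
\end{equation}
\end{lemma}

\begin{proof}
(a) Combine $|\psi_k\,x|\le ck$ and $\|u\cdot\nabla v\|_{2,\cD}\le\|u\|_6\|\nabla v\|_{3,\cD}$ with \eqref{sob} and \eqref{L3}.

(b) The field $b=\xi_u+\psi_k\,\omega_u\times x-u$ is solenoidal, vanishes on $\Sigma$, and is bounded because $u\in W^{2,2}(\cD)$. Since $|u|^2\in W^{1,1}(\cD)$, it follows that $\int_\cD b\cdot\nabla|u|^2=0$. The remaining terms are triple products with a repeated factor.

(c) Let $W=(\psi_k-\psi_1)\,\omega_u\times x$. This field is solenoidal and belongs to $C_0^\infty(\cD)$. The norms $\|\nabla w\|_\infty$ and $\|D^2w\|_3$ are invariant under the scaling $w\mapsto k\,w(\cdot/k)$, so that
\begin{equation}\label{W}
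\|\nabla W\|_\infty+\|D^2W\|_3\le c\,|\omega_u| .
\end{equation}
We have $N_k(u)=N_1(u)+W\cdot\nabla u=z+G$, with
\[
z=W\cdot\nabla u-u\cdot\nabla W,\qquad G=N_1(u)+u\cdot\nabla W .
\]
The bound on $G$ follows from \eqref{W} and from (a) with $k=1$. The field $z$ is in $W^{1,2}(\R^3)$ and vanishes near $\cB$, and $\Div z=\partial_iW_j\,\partial_ju_i-\partial_iu_j\,\partial_jW_i=0$. Thus $z\in\cV$, and we may take $\phi=z$ in \eqref{A}. The only term containing $D^2u$ is $\frac12\int W\cdot\nabla|\nabla u|^2=0$. Therefore
\[
|\langle z,Au\rangle|=\Big|\int\big(\partial_iW\cdot\nabla u-\partial_iu\cdot\nabla W-u\cdot\nabla\partial_iW\big)\cdot\partial_iu\Big|
\le c\,\big(\|\nabla W\|_\infty\|\nabla u\|_2+\|D^2W\|_3\|u\|_6\big)\|\nabla u\|_2 ,
\]
and we conclude by \eqref{W} and \eqref{sob}.
\end{proof}

\section{Proof of the Main Result}

Set $g=|\rF|+|\rM|$. For $u\in C([0,\tau];\cV)$, let $Q_u$ be the solution of \eqref{Q} with $\omega=\omega_u$, and put
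\[
f_u=(0,\ m^{-1}Q_u^\top\rF,\ \sI^{-1}Q_u^\top\rM).
\]
Since $\Omega$ is skew-symmetric, $Q_u$ is a rotation and $(Q_uQ_v^\top)'=Q_u\,\Omega(\omega_v-\omega_u)\,Q_v^\top$. Hence
\begin{equation}\label{f}
|Q_u-Q_v|(t)\le c\int_0^t|\omega_u-\omega_v|,\qquad \|f_u\|\le c\,g,\qquad\|f_u-f_v\|\le c\,g\,|Q_u-Q_v| .
\end{equation}
The truncated problem is
\begin{equation}\label{trunc}
u'+Au=P\big(N_k(u)+f_u\big),\qquad u(0)=u_0 .
\end{equation}

\begin{lemma}\label{lem:T}
There is $\delta>0$ such that, if \eqref{small} holds, then for every $k$ problem \eqref{trunc} has a solution $u_k$ on $[0,\infty)$, locally in the class described in {\rm(L)}, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|u_k(t)\|_\cV^2+\int_0^\infty[u_k]^2\,dt\le c\,\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K\ge\|u_0\|_\cV+\|g\|_{L^2(0,\infty)}$ and $\tau\le1$. For $u,v\in X_\tau$, Lemma \ref{lem:N}(a), H\"older's inequality in time and \eqref{f} give
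\[
\|N_k(u,v)\|_{L^2(0,\tau;\cL)}\le c\,k\,\tau^{1/4}\|u\|_X\|v\|_X,\qquad
\|f_u-f_v\|_{L^2(0,\tau;\cL)}\le c\,\tau K\,\|u-v\|_X .
\]
Let $\Phi v$ be the solution given by (L) with $h=P(N_k(v)+f_v)$. Since $N_k$ is bilinear,
\[
\|\Phi v\|_X\le c_0K+c\,k\,\tau^{1/4}\|v\|_X^2,\qquad
\|\Phi v-\Phi w\|_X\le c\,\big(k\,\tau^{1/4}(\|v\|_X+\|w\|_X)+\tau K\big)\|v-w\|_X .
\]
So $\Phi$ is a contraction of the ball $\|v\|_X\le2c_0K$, for some $\tau$ depending only on $k$ and $K$. The same argument applies at any initial time and with any rotation as the initial value of $Q$. The solution can therefore be continued as long as $\|u\|_\cV$ stays bounded.

Now take the scalar product of \eqref{trunc} with $u+Au\in\cH$. By \eqref{sob}, $|\langle f_u,u\rangle|\le c\,g\,\|\nabla u\|_2$. Together with Lemma \ref{lem:N}(b) and \eqref{key}, this gives
\[
\frac12\frac d{dt}\|u\|_\cV^2+[u]^2=\langle N_k(u),Au\rangle+\langle f_u,u+Au\rangle\le c_1\|u\|_\cV[u]^2+\frac14[u]^2+c\,g^2 .
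\]
As long as $c_1\|u\|_\cV\le\frac14$, we thus have \eqref{intro}, and by integration
\[
\|u(t)\|_\cV^2+\int_0^t[u]^2\le\|u_0\|_\cV^2+c\int_0^\infty g^2\le c_2^2\,\delta^2 .
\]
Choose $\delta\le 1$ with $c_1c_2\delta<\frac14$. Then the continuous function $c_1\|u\|_\cV$ starts below $\frac14$ and never reaches this value. Hence the solution is global and satisfies \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $\xi_k,\omega_k,Q_k,f_k$ for the quantities associated with $u_k$.

\smallskip
\emph{Pressure and time derivative.} Put $h_k=N_k(u_k)+f_k-u_k'$. By \eqref{trunc} we have $Ph_k=Au_k$, while $(1-P)h_k=(1-P)(N_k(u_k)+f_k)$ because $u_k'\in\cH$. Hence, by \eqref{key} and \eqref{bound},
\begin{equation}\label{h}
\|h_k\|\le c\,([u_k]+g).
\end{equation}
For a.a.\ $t$, Lemma \ref{lem:S} provides $p_k$ such that
\begin{equation}\label{strong}
u_k'+S(u_k,p_k)=N_k(u_k)+f_k .
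\end{equation}
The pressure is measurable in $t$, since it depends linearly and continuously on $(u_k,h_k)$. The three components of \eqref{strong} are the three evolution equations in \eqref{sys}, except that the drift carries the factor $\psi_k$. This factor equals $1$ in $B_{kR_*}$.

If $k\ge j$, then $N_k(u_k)=N_j(u_k)$ in $B_{jR_*}$, and so $u_k'=N_j(u_k)+f_k-h_k$ in that ball, which contains $\cB$. From \eqref{sob}, \eqref{key}, \eqref{h} and Lemma \ref{lem:S} we obtain
\begin{equation}\label{all}
\begin{aligned}
&|\xi_k|+|\omega_k|+|\dot\xi_k|+|\dot\omega_k|+\|\nabla u_k\|_{1,2,\cD}+\|\nabla p_k\|_{2,\cD}+\|p_k\|_{6,\cD}\le c\,([u_k]+g),\\
&\|\partial_tu_k\|_{2,B_{jR_*}}\le c\,j\,([u_k]+g)\qquad(k\ge j).
\end{aligned}
\end{equation}
By \eqref{bound}, $[u_k]+g$ is bounded in $L^2(0,\infty)$ uniformly in $k$.

\smallskip
\emph{Removal of the cut-off.} By \eqref{bound}, \eqref{all} and the theorems of Rellich and Arzel\`a--Ascoli, a diagonal subsequence satisfies
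\[
u_k\to u\quad\text{in }C([0,\tau];L^2(B_R))\quad\text{for all }\tau,R>0 .
\]
We may also assume that all the quantities in \eqref{all} converge weakly in the corresponding spaces $L^2(0,\infty;\,\cdot\,)$, and we call $p$ the limit of $p_k$. It follows that $\xi_k\to\xi:=\xi_u$ and $\omega_k\to\omega:=\omega_u$ locally uniformly, and by \eqref{f} so does $Q_k\to Q:=Q_u$. By \eqref{bound} we also have
\begin{equation}\label{weak}
u_k(t)\rightharpoonup u(t)\quad\text{in }\cV\quad\text{for every }t\ge0 .
\end{equation}
In particular, $u(t)$ is solenoidal, $u=V$ on $\Sigma$, and the initial conditions hold.

On a bounded set of space-time, $\psi_k=1$ for large $k$. There, each nonlinear term in \eqref{strong} is the product of a factor converging strongly in $L^2$ and a factor converging weakly in $L^2$. The surface integrals are bounded linear functionals of $(\nabla u_k,p_k)\in W^{1,2}(\cD_{R_*})$. Hence the limit satisfies the evolution equations in \eqref{sys} in the sense of distributions, and therefore almost everywhere. The condition at infinity holds because $u(t)\in W^{2,2}(\cD)$ for a.a.\ $t$.

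The limit inherits the bounds on $u_k,p_k,\xi_k,\omega_k$. These give \eqref{class}, where for $Q$ we use $\dot Q=-Q\,\Omega(\omega)$, $\ddot Q=Q\,\Omega(\omega)^2-Q\,\Omega(\dot\omega)$ and $\omega\in W^{1,2}(0,\infty)\subset L^\infty(0,\infty)$. The continuity of $u$ follows from the standard embedding \cite[Chapter 1]{LM}
\[
L^2(0,\tau;W^{2,2}(\cD_R))\cap W^{1,2}(0,\tau;L^2(\cD_R))\subset C([0,\tau];W^{1,2}(\cD_R)).
\]

\smallskip
\emph{Decay.} Let $y_k=\|\nabla u_k\|_2^2$. By \eqref{trunc},
\begin{equation}\label{y}
\tfrac12\,y_k'=-\|Au_k\|^2+\langle N_k(u_k)+f_k,Au_k\rangle ,
\end{equation}
so that $y_k+|y_k'|\le c\,([u_k]^2+g^2)$ by \eqref{key} and \eqref{bound}. For any choice of times $t_j\in[j,j+1]$ we then have
\[
\sum_{j=0}^\infty y_k(t_j)\le\sum_{j=0}^\infty\int_j^{j+1}(y_k+|y_k'|)\le c\,\delta^2 .
\]
By \eqref{weak} and Fatou's lemma, $\sum_j\|\nabla u(t_j)\|_2^2\le c\,\delta^2$. Since the $t_j$ are arbitrary, $\|\nabla u(t)\|_2\to0$ as $t\to\infty$. In view of \eqref{sob}, this proves \eqref{decay}.
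\end{proof}

\begin{remark}
The same construction gives a rate of decay. For a possibly smaller $\delta$,
\begin{equation}\label{rate}
t\,\|\nabla u(t)\|_2^2\le c\,\delta^2+c\int_0^t s\,g(s)^2\,ds,\qquad t>0 .
\end{equation}
Thus, if $t^{1/2}\rF,\,t^{1/2}\rM\in L^2(0,\infty)$, the quantity in \eqref{decay} is $O(t^{-1/2})$. In \cite{Ga} this is proved for a ball and left open for other shapes. The only additional fact needed is
\begin{equation}\label{om}
|\omega_v|\le c\,\|Av\|,\qquad v\in\dom A .
\end{equation}
Indeed, \eqref{om}, the inequality $\|\nabla v\|_2^2\le\|v\|\,\|Av\|$ and Lemma \ref{lem:N}(c) give $|\langle N_k(v),Av\rangle|\le c\,\|v\|_\cV\|Av\|^2$. For small $\delta$, \eqref{y} then yields $y_k'\le c\,g^2$, hence $(t\,y_k)'\le y_k+c\,t\,g^2$. Integrating and using \eqref{bound} and \eqref{weak}, we obtain \eqref{rate}.

To prove \eqref{om} we use a projection argument familiar from the theory of suspensions; see, e.g., \cite{Ho}. Let $(\cdot,\cdot)$ be the scalar product of $L^2(\R^3)$. By Riesz's theorem there is $h\in\cH$ with $(h,\phi)=\langle Av,\phi\rangle$ for all $\phi\in\cH$, and $\|h\|_2\le c\,\|Av\|$. For $0<\lambda\le1$ let $U=(\lambda-\Delta)^{-1}(h+\lambda v)$ in $\R^3$. Then $U\in W^{2,2}(\R^3)$ is solenoidal, and
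\[
\|\nabla U\|_6\le c\,\|\Delta U\|_2\le c\,\|h+\lambda v\|_2 .
\]
By \eqref{A}, $v$ is the orthogonal projection of $U$ onto $\cV$ for the scalar product $\lambda(\cdot,\cdot)+(\nabla\cdot,\nabla\cdot)$. Let $\bar U$ be the mean of $U$ over $B_{R_*}$. Extend $U-\bar U$ from this ball to a solenoidal field $\zeta\in W^{1,2}(\R^3)$ with $\|\zeta\|_{1,2}\le c\,\|\nabla U\|_{2,B_{R_*}}$; see \cite[Section III.3]{GaB}. The field $U-\zeta$ is constant on $\cB$, so it belongs to $\cV$, and hence $\|\nabla(v-U)\|_2\le\|\zeta\|_{1,2}$. Consequently
\[
|\omega_v|\le c\,\|\nabla v\|_{2,\cB}\le c\,\|\nabla U\|_{2,B_{R_*}}\le c\,\|\nabla U\|_6\le c\,\|h+\lambda v\|_2 ,
\]
and \eqref{om} follows by letting $\lambda\to0$.
\end{remark}

\end{document}
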